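\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\coc}{{}^{\frown}}
\newcommand{\tri}{\trianglelefteq}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ac}{\operatorname{ac}}

\title{On one-variable theorems around the antichain tree property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the one-variable theorem of Ahn, Kim, and Lee for the antichain tree property (ATP), and find its limits. First, we prove a one-variable theorem which covers ATP, cograph patterns, and PM$^{(2)}$, and which requires inconsistency of only one finite configuration. Second, we show that the bizarre tree property (BTP) is the conjunction of TP$_1$ and TP$_2$, so that two variables always suffice for it.

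We then show by examples that the one-variable theorem fails as soon as the antichains in the definition of ATP are restricted to a proper unbounded class. For the comb tree property (CTP), and for PM$^{(k)}$ with $k\ge3$, no fixed number of variables suffices. We also obtain NBTP $\subsetneq$ NCTP $\subsetneq$ NATP. The second separation is witnessed by a Hahn field over an $\omega$-free PAC field.
\end{abstract}

\maketitle

\section{Introduction}

A dividing line is much easier to check when only formulas in a single free variable have to be considered. Such \emph{one-variable theorems} were proved for TP$_2$ by Chernikov \cite{Che}, for TP$_1$ by Chernikov and Ramsey \cite{CR}, and for SOP$_1$ by Ramsey \cite{Ram}. Ahn, Kim, and Lee proved one for the antichain tree property (ATP) of \cite{AK}, and showed that $k$-ATP is equivalent to ATP \cite[Theorem 3.17, Lemma 3.20]{AKL}. ATP is one of a family of properties of the following form.

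\begin{dfn}
A formula $\varphi(x;y)$ \emph{realizes} a graph or hypergraph $G$ if there are parameters $(a_v)_{v\in G}$ such that $\{\varphi(x;a_v):v\in X\}$ is consistent when $X$ contains no edge (is \emph{independent}), and inconsistent when $X$ is an edge. It realizes a class if it realizes every member.
\end{dfn}

A formula has ATP if and only if it realizes the comparability graphs of finite forests. Formulas realizing all cographs were studied by Hanson \cite{Han2}. A formula has Bailetti's property PM$^{(k)}$ if it realizes all finite $k$-uniform hypergraphs \cite[Proposition 6.3]{Bai}; Bailetti uses the complementary convention for edges. Together with the comb tree property (CTP) \cite{Mut,Han1}, the bizarre tree property (BTP) \cite{KR}, and the weave and grid properties (WP, GP) \cite{Han2}, these give the following diagram (see \cite{Kim}).
\[
\begin{tikzcd}[column sep=small,row sep=small]
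{\rm NTP}_2\arrow{r}&{\rm NBTP}\arrow{r}&{\rm NCTP}\arrow{r}\arrow{dr}&{\rm NATP}\arrow{r}&{\rm NGP}\arrow{r}&{\rm NPM}^{(2)}\arrow{r}&{\rm NPM}^{(3)}\cdots\\
{\rm NTP}_1\arrow{ur}&&&{\rm NWP}\arrow{ur}
\end{tikzcd}
\]

To our knowledge, NATP is the only class from NBTP onwards for which a one-variable theorem was known. Kim \cite{Kim} recently proved a weaker substitute for all of them. It provides a witness whose consistent part has a realization of full algebraic dimension, but does not bound the number of variables. The relations between the classes were also unclear. Kruckman and Ramsey \cite{KR} left open whether NBTP and NATP coincide, and Hanson \cite{Han2} noted that no separation was known even between NBTP and NPM$^{(2)}$.

We decide the one-variable problem for all of these classes except NGP. The definitions are recalled in Section \ref{sec:prelim}.

\begin{thm}\label{main}
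\begin{enumerate}
\item[(i)] Let $\G$ be the class of comparability graphs of finite forests, of finite cographs, or of all finite graphs, and let $H\in\G$ be nonempty. Suppose that, for a formula $\varphi$, every $G\in\G$ indexes instances of $\varphi$ so that independent sets are consistent and induced copies of $H$ are inconsistent. Then a formula in a single free variable realizes $\G$.
\item[(ii)] For a class $\A$ of antichains as in Definition \ref{def:ATP}, the one-variable theorem holds for $\A$-TP if and only if $\A$ contains all finite antichains.
\item[(iii)] It holds for $(k,m,n)$-weaves if and only if $n=\omega$.
\item[(iv)] It holds for PM$^{(k)}$ if and only if $k=2$.
\item[(v)] Two variables suffice for BTP, but one does not. No fixed number suffices for CTP, or for PM$^{(k)}$ with $k\ge3$.
\end{enumerate}
\end{thm}

The two results of \cite{AKL} quoted above are the case of (i) where $\G$ is the first class and $H$ is complete. The proofs also give
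\[
{\rm NTP}_1\cup{\rm NTP}_2={\rm NBTP}\subsetneq{\rm NCTP}\subsetneq{\rm NATP}.
\]

The paper has two parts. Section \ref{sec:comb} contains the positive results. There we either fix a value of one variable which serves all independent sets at once, or find a witness in that variable. This plan is that of the path-collapse and antichain-collapse lemmas of \cite{CR} and \cite{AKL}; we carry it out by looking at a minimal configuration where no common value exists. Section \ref{sec:ex} contains the examples. Among them is the NATP valued field of \cite{AKL}, which turns out to have CTP.

\section{Preliminaries and notations}\label{sec:prelim}

Theories are complete and may be many-sorted, and we work in a monster model. The \emph{free variables} of $\varphi(x;y)$ are those in $x$. When $\varphi$ and $(a_i)_{i\in I}$ are understood, we call $X\subseteq I$ \emph{consistent} if $\{\varphi(x;a_i):i\in X\}$ is consistent.

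For trees we use the notation $\tri,\lhd,\wedge,\coc$ of \cite{AKL}. We write $\bar\eta\sim_0\bar\nu$ if the tuples have the same quantifier-free type in $\mathcal L_0=\{\tri,<_{lex},\wedge\}$.

\begin{dfn}\label{def:ATP}
Let $\A$ be a class of finite antichains of $2^{<\omega}$ which is closed under subsets and $\sim_0$, and has arbitrarily large members. A formula has \emph{$\A$-TP} if there are $k$ and $(a_\eta)_{\eta\in2^{<\omega}}$ such that every member of $\A$ is consistent and every chain of size $k$ is inconsistent.

An antichain $\{\eta_0,\dots,\eta_m\}$ is a \emph{right-comb} if for each $l<m$ there is $\sigma$ with $\sigma\coc0\tri\eta_l$ and $\sigma\coc1\tri\eta_{l'}$ for all $l'>l$. \emph{CTP} is $\A$-TP for the class of right-combs. For the class of all finite antichains, we get $k$-ATP for some $k$.
\end{dfn}

\begin{dfn}[\cite{KR}]
A sequence $(\eta_l)$ in $\omega^{<\omega}\setminus\{\emptyset\}$ is \emph{left-leaning} if $\eta_l=\eta\coc i$ implies $\eta\coc j\lhd\eta_{l+1}$ for some $j\le i$. It is \emph{right-veering} if $\eta_l=\eta\coc i$ implies $\eta\coc j\tri\eta_{l+1}$ for some $j>i$. A formula has \emph{$k$-BTP} if, for some parameters, left-leaning sequences are consistent and right-veering sequences are $k$-inconsistent. BTP means $k$-BTP for some $k$.
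\end{dfn}

\begin{dfn}[\cite{Han2}]
Let $2\le k<\omega$ and $1\le m,n\le\omega$. The \emph{up-$m$-combs} in $(2^2)^\omega$ are generated from singletons as follows. If $A,B$ are up-$m$-combs, $|A|\le m$, and for some $\tau,i$ all members of $A$ extend $\tau\coc(i,0)$ and all members of $B$ extend $\tau\coc(i,1)$, then $A\cup B$ is an up-$m$-comb. \emph{Right-$n$-combs} are defined likewise, using $|A|\le n$, $\tau\coc(0,i)$, and $\tau\coc(1,i)$. A \emph{$(k,m,n)$-weave} for $\varphi$ is a family indexed by $(2^2)^\omega$ in which right-$n$-combs are consistent and up-$m$-combs are $k$-inconsistent. WP is the existence of a $(k,1,1)$-weave for some $k$.
\end{dfn}

A \emph{cotree} is a finite binary tree in which every inner node has a left successor, a right successor, and a label $0$ or $1$. We view it as a structure on its leaves, with the left-to-right order, the relation $u\wedge v\lhd v\wedge w$, and the graph in which $u\neq v$ are adjacent when $u\wedge v$ has label $1$. These graphs are the \emph{cographs}. A nonempty set of leaves is again a cotree, whose nodes are the meets of its elements.

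We write $A*_\varepsilon B$ for the cotree with root label $\varepsilon$ and \emph{halves} $A,B$, and $G[B]$ for the result of replacing every leaf of $G$ by $B$. A cotree is a \emph{comb} if the left successor of each inner node is a leaf. Its \emph{Strahler number} is the largest $d$ such that some $2^d$ leaves form a complete binary tree of height $d$.

\begin{rmk}\label{translate}
\begin{enumerate}
\item[(i)] Let $C_0$ be a leaf and $C_{N+1}=C_0*_1(C_N*_0C_N)$. The graph of $C_N$ is the comparability graph of $2^{\le N}$. Chains become combs, and an antichain spans the same binary tree in $C_N$ as in $2^{\le N}$.
\item[(ii)] Let $W_0$ be a leaf and $W_{N+1}=(W_N*_1W_N)*_0(W_N*_1W_N)$, with leaves indexed by $(2^2)^N$. Restriction embeds any finite subset of $(2^2)^\omega$ in $W_N$ for large $N$. Up-$m$-combs become cliques, and right-$n$-combs become independent sets of Strahler number at most $n$.
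\item[(iii)] Conversely, code the left and right steps in a cotree by $(0,0),(0,1)$ at a $1$-node and by $(0,0),(1,0)$ at a $0$-node, and pad with $(0,0)$. Independent sets become right-$\omega$-combs, independent combs become right-$1$-combs, and combs which are cliques become up-$1$-combs. Applying this to $C_N$, we see by compactness that a formula with a $(k,m,n)$-weave has CTP.
\end{enumerate}
\end{rmk}

A structure $\I$ has the \emph{modeling property} if for every $(a_i)_{i\in\I}$ there is a family $(b_i)_{i\in\I}$ with two properties. It is \emph{indiscernible}: the type of $b_{\bar i}$ depends only on the quantifier-free type of $\bar i$. Also, every formula true of $b_{\bar i}$ is true of $a_{\bar j}$ for some $\bar j$ with the same quantifier-free type as $\bar i$.

\begin{fact}\label{modeling}
The following structures have the modeling property.
\begin{enumerate}
\item[(i)] The $\mathcal L_0$-structure $\omega^{<\omega}$ {\rm\cite{KKS,TT}}.
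\item[(ii)] A linearly ordered structure in a finite relational language whose age is a Ramsey class {\rm\cite[Theorem 3.12]{Sco}}. By {\rm\cite{NR}}, this includes the generic ordered $k$-uniform hypergraph.
\end{enumerate}
\end{fact}

\section{Combinatorial properties}\label{sec:comb}

In this section we prove a general one-variable theorem (Theorem \ref{onevar}), apply it to three classes of graphs (Proposition \ref{three}), and determine BTP (Theorem \ref{btp}).

\subsection{Obtaining a witness in a single free variable}

Let $\I$ be a structure with the modeling property and a quantifier-free definable graph. An \emph{embedding} of a finite $A\subseteq\I$ is a map into $\I$ preserving quantifier-free types, and its image is a \emph{copy} of $A$.

\begin{dfn}
We say $\I$ \emph{splits} if there is a function $\rk$ from finite subsets of $\I$ to $\omega$ with the following property. Every finite $A$ containing an edge has disjoint subsets $U,V$, with each $u\in U$ adjacent to each $v\in V$, such that for every finite $G\subseteq\I$ there are maps $f_w:A\to\I$ $(w\in G)$ satisfying:
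\begin{enumerate}
\item[(S1)] each $f_w$ sends independent sets to independent sets;
\item[(S2)] each edge of $G$ can be enumerated as $w,w'$ so that some embedding $g$ of $A$ agrees with $f_w$ on $A\setminus V$ and with $f_{w'}$ on $A\setminus U$;
\item[(S3)] if $J\subseteq G$ is nonempty and independent, then $\rk\big(\bigcup_{w\in J}f_w(A)\big)<\rk(A)$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{onevar}
Suppose $\I$ splits and $H\subseteq\I$ is finite and nonempty. Suppose that, for $\varphi(x_1,\dots,x_n;y)$ and $(a_i)_{i\in\I}$, all independent sets are consistent and all copies of $H$ are inconsistent. Then a formula whose only free variable is one of the $x_l$ realizes the graph of $\I$. It can be built from $\varphi$ by conjunctions and existential quantifiers.
\end{thm}

\begin{proof}
We use induction on $n$. For $n=0$ the hypothesis is contradictory, since singletons are independent. Let $n>0$, and write $x=(x_1,\dots,x_{n-1})$ and $z=x_n$. By the modeling property we may assume that $(a_i)$ is indiscernible. For a finite independent set $I$, put
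\[
\theta_I(z):=\exists x\bigwedge_{i\in I}\varphi(x,z;a_i).
\]
Call a finite $A\subseteq\I$ \emph{good} if the formulas $\theta_I(z)$, for $I\subseteq A$ independent, have a common realization. Independent sets are good, and a set is good if and only if its copies are.

If all finite sets are good, then by compactness some $b$ realizes every $\theta_I$. So $\varphi(x;z,y)$ and $(ba_i)_{i\in\I}$ satisfy the hypothesis with $n-1$ free variables, and we are done by induction.

Otherwise, choose $A$ of least rank which is not good. It contains an edge, so we have $U$ and $V$. Put
\[
\Theta\big(z;(y_i)_{i\in A}\big):=\bigwedge_{I\subseteq A\text{ independent}}\exists x\bigwedge_{i\in I}\varphi(x,z;y_i).
\]
Given a finite $G\subseteq\I$, let $c_w=(a_{f_w(i)})_{i\in A}$. By (S1), $\Theta(z;c_w)$ is the conjunction of the formulas $\theta_{f_w(I)}(z)$.

If $J\subseteq G$ is independent, then $\bigcup_{w\in J}f_w(A)$ is good by (S3). Hence $\{\Theta(z;c_w):w\in J\}$ is consistent.

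Now let $w,w',g$ be as in (S2). An independent $I\subseteq A$ misses $V$ or misses $U$, so $g(I)$ is $f_w(I)$ or $f_{w'}(I)$. A realization of $\Theta(z;c_w)\wedge\Theta(z;c_{w'})$ would therefore show that $g(A)$ is good, which is false. Thus $\Theta$ realizes every finite $G\subseteq\I$, and compactness finishes the proof.
\end{proof}

To treat cographs we need a labelled form of the Ramsey theorem for trees ({\it cf.} \cite{Deu}). The argument is the usual one, and we include it for completeness.

\begin{lemma}\label{ramsey}
The cotrees form a Ramsey class.
\end{lemma}

\begin{proof}
We show by induction on $|A|$ that for each $B$ there is $C$ with $C\to(B)^A_2$; more colors follow by iteration. If $|A|=1$, take $C=B[B]$. Let $A=A_0*_\varepsilon A_1$. By induction and the product argument, each $E$ has an $E^+$ such that every $2$-coloring of $\binom{E^+}{A_0}\times\binom{E^+}{A_1}$ is constant on $\binom{E'}{A_0}\times\binom{E''}{A_1}$ for some copies $E',E''$ of $E$.

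First, for each $D$ there is $C_D$ such that, given a $2$-coloring of $\binom{C_D}{A}$, on some copy of $D$ the color of a copy of $A$ depends only on its root. For a leaf this is trivial. For $D=D_0*_\delta D_1$, let $E$ contain $C_{D_0}$ and $C_{D_1}$, and take $C_D=E^+*_\delta E^+$.

Second, for all $B,B'$ there is $D(B,B')$ such that, given a red--blue coloring of its $\varepsilon$-nodes, there is a copy of $B$ with all $\varepsilon$-nodes red or a copy of $B'$ with all $\varepsilon$-nodes blue. This is trivial if $B$ or $B'$ is a leaf. Otherwise let $E$ contain $D(B_i,B')$ and $D(B,B'_i)$ for the halves $B_i,B_i'$, $i<2$. Take $D(B,B')=E*_\delta E$, where $\delta=\varepsilon$ if both $B$ and $B'$ have root label $\varepsilon$, and $\delta=1-\varepsilon$ otherwise. By symmetry, assume that $B$ has root label $\delta$, and that the root of $E*_\delta E$ is red if $\delta=\varepsilon$. Either a half contains a blue $B'$, or the two halves contain a red $B_0$ and a red $B_1$, which form a red $B$.

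Then $C=C_{D(B,B)}$ works.
\end{proof}

\begin{prop}\label{three}
For each class $\G$ in Theorem \ref{main}(i), there is a splitting $\I$ whose nonempty finite induced subgraphs are, up to isomorphism, the nonempty members of $\G$.
\end{prop}

\begin{proof}
In each case we put $R=A\setminus(U\cup V)$ and let every $f_w$ be the identity on $R$. We build the union of the sets $f_w(A)$ and then embed it in $\I$.

\smallskip\noindent{\it All graphs.} Let $\I$ be the generic ordered graph. A \emph{blow-up} of an ordered graph replaces the vertices by nonempty independent intervals, and the edges by complete bipartite graphs. Let $\rk(A)$ be the least number of edges of an ordered graph $A^\circ$ of which $A$ is a blow-up, and let $U,V$ be the intervals at the ends of an edge of such an $A^\circ$.

Replace $U$ and $V$ by the lexicographically ordered independent intervals $U\times G$ and $V\times G$, with the same neighbors in $R$ as before. Join $(u,w)\in U\times G$ to $(v,w')\in V\times G$ exactly when $w,w'$ are adjacent. Put $f_w(i)=(i,w)$ for $i\in U\cup V$. Then (S1) and (S2) are immediate. The set in (S3) is a blow-up of $A^\circ$ with one edge deleted.

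\smallskip\noindent{\it Cographs.} Let $\I$ be a countable structure whose age is the class of cotrees. It has the modeling property by Lemma \ref{ramsey} and Fact \ref{modeling}. Let $\rk(A)$ be the number of $1$-nodes of $A$. Choose a $1$-node farthest from the root. The subtree at this node is $U*_1V$ with $U,V$ independent. Replace it by $G[U*_0V]$, and let $f_w$ map $U\cup V$ onto the copy at $w$.

Clearly (S1) holds. If $w<w'$ are adjacent, then $f_w(U)\cup f_{w'}(V)$ is a copy of $U*_1V$, which gives (S2). If $J$ is independent, then $J[U*_0V]$ has no $1$-node, which gives (S3).

\smallskip\noindent{\it Forests.} Call $A\subseteq\omega^{<\omega}$ \emph{sparse} if no element of $A$ is the meet of two incomparable elements of $A$. Put $\eta^*=\langle0,\eta(0),0,\eta(1),\dots\rangle$, of twice the length of $\eta$. The map $\eta\mapsto\eta^*$ preserves and reflects $\lhd$, has sparse image, and preserves the quantifier-free $\mathcal L_0$-types of sparse sets. Let $\I$ be its image, with a predicate for each quantifier-free $\mathcal L_0$-formula, and join distinct comparable elements. Every finite sparse set has a copy in $\I$. The modeling property follows by applying Fact \ref{modeling}(i) to $(a_{\eta^*})_{\eta\in\omega^{<\omega}}$ and restricting the result to $\I$.

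Let $\rk(A)$ be the number of non-maximal elements of $A$. Let $u$ be maximal among these, let $U=\{u\}$, and let $V$ be the antichain of proper extensions of $u$ in $A$. By sparseness, the meet of $V$ lies strictly above $u$. Define $p_\emptyset=u$ and $p_{w\coc i}=p_w\coc\langle0,0,i\rangle$, and put
\[
f_w(u)=p_w\coc0,\qquad f_w(u\coc\nu)=p_w\coc1\coc\nu\quad(u\coc\nu\in V).
\]
The union of the images is sparse, and (S1) is clear. If $w\lhd w'$, then $f_w(u)$ lies strictly below the meet of the translate $f_{w'}(V)$ of $V$. All these nodes extend $u$ and no element of $R$ does, so (S2) holds. If $J$ is an antichain, then so is $\bigcup_{w\in J}f_w(U\cup V)$. Hence the rank drops by one.
\end{proof}

\begin{cor}\label{positive}
Theorem \ref{main}(i) holds. In particular, the one-variable theorem holds for PM$^{(2)}$, and $k$-ATP implies ATP in a single free variable. Moreover, a theory with a $(k,m,\omega)$-weave has a $(2,\omega,\omega)$-weave for a formula in a single free variable.
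\end{cor}

\begin{proof}
For Theorem \ref{main}(i), use compactness to get a family indexed by the structure $\I$ of Proposition \ref{three}, and apply Theorem \ref{onevar}. Taking $H$ complete gives the next two assertions. Given a $(k,m,\omega)$-weave, Remark \ref{translate}(iii) gives the hypothesis of Theorem \ref{onevar} for cotrees, where $H$ is the comb with $k$ leaves and all labels $1$. So a formula in a single free variable realizes all cographs. Now use Remark \ref{translate}(ii) and compactness.
\end{proof}

\subsection{Bizarre tree property}

\begin{fact}\label{known}
\begin{enumerate}
\item[(i)] BTP implies both TP$_1$ and TP$_2$ {\rm(\cite[Section 5]{KR}, together with SOP$_1={}$TP$_1$ \cite{Mut})}.
\item[(ii)] Each of TP$_1$ and TP$_2$ is always witnessed by a formula in a single free variable {\rm\cite{CR,Che}}.
\end{enumerate}
\end{fact}

\begin{thm}\label{btp}
A theory has BTP if and only if it has both TP$_1$ and TP$_2$. In this case a formula in two free variables has $2$-BTP. One variable does not suffice in general.
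\end{thm}

\begin{proof}
By Fact \ref{known}, we may start with witnesses in a single free variable. Let $\psi(x;y)$ and $(b_\eta)_{\eta\in\omega^{<\omega}}$ witness TP$_1$: chains are consistent and incomparable pairs are inconsistent. Let $\chi(x';y')$ and $(c_{\eta,i})$ witness TP$_2$, with $2$-inconsistent rows indexed by $\eta\in\omega^{<\omega}$. We show that $\psi(x;y)\wedge\chi(x';y')$ has $2$-BTP. By compactness it is enough to find parameters indexed by $N^{\le N}\setminus\{\emptyset\}$ for each $N$.

Put $q(\emptyset)=\emptyset$ and
\[
e(\eta\coc i)=q(\eta)\coc0^{N-i},\qquad q(\eta\coc i)=e(\eta\coc i)\coc1,\qquad a_{\eta\coc i}=(b_{e(\eta\coc i)},c_{\eta,i}).
\]
If $\eta\coc j\lhd\nu$, then $e(\nu)$ extends $q(\eta)\coc0^{N-j}\coc1$. So $e(\nu)$ extends $e(\eta\coc i)$ when $j\le i$, and is incomparable with it when $j>i$.

Along a left-leaning sequence the values of $e$ form a chain. The lengths of the nodes increase, so distinct rows of $(c_{\eta,i})$ are used. Hence the sequence is consistent. If $\eta\coc i$ precedes $\nu$ in a right-veering sequence, then by induction $\eta\coc j\tri\nu$ for some $j>i$. If $\nu=\eta\coc j$, the two instances of $\chi$ are inconsistent. Otherwise the two instances of $\psi$ are inconsistent.

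For the last assertion, take the disjoint union, on separate sorts, of DLO and the generic theory of parametrized equivalence relations. The first has TP$_1$ and is NTP$_2$. The second has TP$_2$ and is NTP$_1$ (see \cite{CR}). So the union has BTP, while neither component does. The instances of a formula in a single free variable are instances of finitely many formulas of one component, and these can be coded by one formula of that component. Hence no such formula has BTP.
\end{proof}

\section{Examples}\label{sec:ex}

We give three kinds of examples:
\begin{itemize}
\item generic functions on trees, which show that Corollary \ref{positive} is sharp for antichains and weaves (Theorems \ref{sharp} and \ref{nobound});
\item a valued field with NATP and CTP (Theorem \ref{field});
\item hypergraphs, which show that it is sharp for PM$^{(k)}$ (Theorem \ref{pm}).
\end{itemize}

\subsection{Generic functions on trees}

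A \emph{meet-tree} is a meet-semilattice in which the predecessors of each element form a chain. In a meet-tree,
\begin{equation}\label{meet}
p\wedge q<p\wedge q'\quad\text{implies}\quad p\wedge q=q\wedge q'.
\end{equation}
Finite meet-trees have strong amalgamation. Their Fra\"iss\'e limit, the dense meet-tree, eliminates quantifiers and is NIP \cite[Section 2.3.1]{Sim}.

Let $\mathcal U$ be the class of finite structures consisting of a meet-tree $P$ and a set $X$, either with no other structure or with a function $\beta:X\to P$. In both cases $\mathcal U$ has strong amalgamation, and its limit $U$ is NIP by quantifier elimination.

Let $\mathcal N$ be a uniformly locally finite Fra\"iss\'e class in a disjoint finite language, whose limit $N$ has an infinite sort $S$. Let $D$ be a quantifier-free definable set of tuples in $\mathcal U$-structures. Consider the finite structures consisting of a member of $\mathcal U$, a member of $\mathcal N$, and a function $h:D\to S$. If $D$ is not a full product of sorts, we assume that $S$ has a constant $*$, and let $h$ be $*$ outside $D$.

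These structures form a uniformly locally finite Fra\"iss\'e class: amalgamate the $\mathcal U$-parts strongly, amalgamate the $\mathcal N$-parts, and extend $h$ arbitrarily. We denote the limit by $U\ltimes_DN$. It eliminates quantifiers, and its two parts are $U$ and $N$. The extension property gives the following.
\begin{enumerate}
\item[(E)] Let $A$ be a finite substructure and $b$ a tuple from $U$. We can realize the type of $b$ in $U$ over the $U$-part of $A$, while prescribing values of $h$ in $A$ at any of the new points of $D$ which it generates.
\end{enumerate}

An \emph{indiscernible array} is a family $(a_{s,j})_{s\in\mathbb Z,j<\omega}$ whose rows $(a_{s,j})_j$ are mutually indiscernible and form an indiscernible sequence. Its \emph{column} is $(a_{s,0})_s$. If a formula is consistent on the column, then by Ramsey's theorem and compactness there is a realization over which the sequence of rows is indiscernible. We call such a realization \emph{adapted}. An array, or one of its coordinates, is \emph{regular} if it is constant or is injective on each row.

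\begin{lemma}\label{array}
If $\varphi$ has CTP, then there is an indiscernible array with all coordinates regular such that $\varphi$ is consistent on the column and inconsistent on each row. In a uniformly locally finite theory, we may assume that its entries enumerate substructures.
\end{lemma}

\begin{proof}
For the last assertion, first add to the parameters the values of finitely many terms. A map $e:2^{<\omega}\to2^{<\omega}$ with $e(\eta)\coc i\tri e(\eta\coc i)$ preserves chains and right-combs. Fix a coordinate of $(a_\eta)$. If one of its fibers is dense above some node, we can choose $e$ with image in that fiber. Otherwise, above every node we can avoid any finitely many values, so we can choose $e$ on whose image the coordinate is injective.

Repeating this, we may assume that every coordinate is constant or injective. The array $a_{1^s\coc0^{j+1}}$ has $k$-inconsistent rows, and every finite transversal is a right-comb. Extracting an indiscernible array from it ({\it cf.} \cite[Section 1]{Che}) preserves these consistency, inconsistency, and injectivity conditions.
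\end{proof}

\begin{lemma}\label{nip}
In an NIP theory, if the rows of an indiscernible array form an indiscernible sequence over $b$, then each row is indiscernible over $b$ and the other rows. So a formula consistent on the column is consistent on each row.
\end{lemma}

\begin{proof}
Suppose $\theta(b;a_{0,\bar j},e_0)\wedge\neg\theta(b;a_{0,\bar j'},e_0)$ holds, where $\bar j,\bar j'$ are increasing and $e_0$ comes from rows $s$ with $0<|s|\le p$. Let $e_s$ be the shift of $e_0$ by $s$. As $s$ runs through $(2p+1)\mathbb Z$, take $(a_{s,\bar j},e_s)$ and $(a_{s,\bar j'},e_s)$ alternately. This is an indiscernible sequence on which $\theta(b;\cdot)$ alternates infinitely often, a contradiction.
\end{proof}

Now work in the theory of $U\ltimes_DN$. Fix an indiscernible array $(a_{s,j})$ of tuples enumerating substructures. Let $(b,c)$ be an adapted realization of $\varphi$ on the column, with $b$ from $U$ and $c$ from $S$. Lemma \ref{nip} applies to the $U$-part. For a tuple $u$ of terms of $U$, write $u_{s,j}=u(b,a_{s,j})$. Call $u$ \emph{old} if $u_{0,0}$ lies in the substructure generated by $a_{0,0}$ and the rows $s\neq0$.

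\begin{lemma}\label{old}
A term $\tau$ of $U$ which is not old is constant on the array, and its value lies outside the substructure generated by the array.
\end{lemma}

\begin{proof}
We may assume $\tau_{s,j}=b'\wedge a'_{s,j}$, where $b'$ is generated by $b$ and $a'$ is a coordinate; the other terms are plainly old or constant. The elements $\tau_{s,0}$ lie below $b'$, so they form a constant or strictly monotone sequence. In the latter case \eqref{meet} shows that $\tau_{0,0}$ is $a'_{0,0}\wedge a'_{1,0}$ or $a'_{0,0}\wedge a'_{-1,0}$, so $\tau$ is old. Thus $\tau_{s,0}$ is constant, and by Lemma \ref{nip} so is $\tau_{s,j}$. If its value were generated by finitely many rows, then by shifting it would be generated by rows $s>0$, and $\tau$ would be old.
\end{proof}

\begin{lemma}\label{transfer}
Suppose that every $u$ with $u_{0,0}\in D$ is old or regular. Then there are a formula $\psi'$ of $N$, with free variables in $S$, and an indiscernible array $(a'_{s,j})$ in $N$ such that:
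\begin{enumerate}
\item[(i)] each coordinate of $a'$ outside $S$ is a coordinate of $a$, restricted to a subsequence of rows;
\item[(ii)] $\psi'$ is consistent on the column of $a'$;
\item[(iii)] if $\psi'$ is consistent on row $0$ of $a'$, then $\varphi$ is consistent on row $0$ of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u^1,\dots,u^m$ name, without repetition, the points of $D$ generated by $b$ and $a_{0,0}$. By quantifier elimination, we may strengthen $\varphi(x,z;y)$ to
\[
\theta(x;y)\wedge\psi\big(z,h(u^1(x,y)),\dots,h(u^m(x,y));y\big).
\]
Here $\theta$ isolates the type in $U$ of $b$ and the $U$-part of $a_{0,0}$, and $\psi$ is a formula of $N$ using only the $N$-part of $y$. By Lemma \ref{nip}, $\theta(b;a_{s,j})$ holds for all $s,j$.

Choose a finite tuple $e_0$ from rows $0<|s|\le p$ such that each old $u^l_{0,0}$ is given by terms in $a_{0,0}e_0$. The same terms give $u^l_{s,j}$ from $a_{s,j}e_s$, where $e_s$ is the shift of $e_0$. For $s'=(2p+1)s$, let $a'_{s,j}$ consist of the $N$-part of $a_{s',j}$ and the values $h(u^l_{s',j})$ for old $u^l$. This is an indiscernible array satisfying (i).

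Every other $u^l$ is constant or injective on rows. Obtain $\psi'$ from $\psi$ by treating the arguments $h(u^l)$ as follows. The old ones become parameter variables, the remaining constant ones become free variables, and the remaining injective ones are existentially quantified. Then $c$ and the constant values of $h$ witness (ii).

For (iii), fix $k$. Take a realization $(c',d)$ of $\psi'$ on $(a'_{0,j})_{j<k}$, with witnesses $w_j$ for the existential quantifiers. Let $A$ be generated by $e_0,c',d$ and the $a_{0,j},w_j$ for $j<k$. By Lemma \ref{old}, if $u^l$ is not old then no $u^l_{0,j}$ lies in $A$.

Suppose $u^l_{0,j}=u^{l'}_{0,j'}$ with $u^l,u^{l'}$ not old. If $j=j'$, then $l=l'$ by $\theta$. If $j\ne j'$, then indiscernibility of the row over $b$ shows that neither is injective. So both are constant, and again $l=l'$. We can therefore prescribe the values $d$ at the constant points and $w_j$ at the injective points in position $j$, without conflict. By (E) we get $b'$ with these values, and $(b',c')$ satisfies $\varphi(x,z;a_{0,j})$ for all $j<k$.
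\end{proof}

Let $M_0$ be a dense meet-tree $P_0$. For $i\ge1$ let $M_i=U_i\ltimes_{F_i\times P_i}M_{i-1}$, where $U_i$ consists of a dense meet-tree $P_i$ and a set $F_i$, without $\beta$, and $S=P_{i-1}$. We write $f(t)$ for $h(f,t)$. Thus $F_i$ is a generic family of functions $P_i\to P_{i-1}$.

\begin{prop}\label{noctp}
No formula of $M_r$ in a single free variable has CTP. Hence $M_r$ is NATP.
\end{prop}

\begin{proof}
We first prove the following by induction on $i$.
\begin{enumerate}
\item[$(*)_i$] If all coordinates of sorts $F_1,\dots,F_i$ in an indiscernible array in $M_i$ are regular, then a formula with free variables in $P_i$ which is consistent on the column is consistent on row $0$.
\end{enumerate}
For $i=0$ this is Lemma \ref{nip}. Let $i>0$. Closing the entries under terms adds no coordinates in the sorts $F_l$. Take an adapted $b$ and consider $u=(f,\tau)$, where $f$ is necessarily a coordinate. If $f$ is injective on rows, so is $u$. If $f$ is constant, then $u$ is old or constant by Lemma \ref{old}. So Lemma \ref{transfer} reduces $(*)_i$ to $(*)_{i-1}$.

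Suppose a formula in one variable of sort $P_i$ or $F_i$ has CTP, and take an array from Lemma \ref{array}. Terms involving this variable take values in $M_i$, and the entries of the array are closed under terms. By quantifier elimination we may therefore work in $M_i$. A variable in $P_i$ is excluded by $(*)_i$. For a variable in $F_i$, with adapted realization $b$, each $u$ is either old or of the form $(b,t)$ with $t$ a regular coordinate. So Lemma \ref{transfer} and $(*)_{i-1}$ show that row $0$ is consistent, a contradiction.

A witness of ATP also witnesses CTP, so $M_r$ is NATP by Corollary \ref{positive}.
\end{proof}

\begin{prop}\label{strahler}
For $r\ge1$ there is a formula $\varphi_r$ of $M_r$, in $r+1$ free variables, with the following property. Every cotree indexes instances of $\varphi_r$ so that edges are inconsistent and independent sets of Strahler number at most $r$ are consistent.
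\end{prop}

\begin{proof}
The free variables are $x\in P_r$ and $f_i\in F_i$ for $1\le i\le r$. Define terms $z_r=x$ and $z_{i-1}=f_i(z_i\wedge y_i)$, and let $\varphi_r$ say
\[
z_0=y_0\quad\text{and}\quad g_i(z_i\wedge y_i)=e_i\ \text{ for }1\le i\le r,
\]
where $y_i,g_i,e_i$ are parameters. Given a cotree, embed its tree of nodes in each $P_i$ by a meet-preserving map $t\mapsto t^i$. Choose $g_i,e_i$ so that $g_i(t^i)=e_i$ exactly when $t$ is not a $1$-node. For a leaf $v$, take $y_i=v^i$.

Suppose the instances at adjacent leaves $v,w$ have a common realization, and $z_i$ has the same value in both, where $i\ge1$. If $z_i\wedge v^i\ne z_i\wedge w^i$, then the smaller is $(v\wedge w)^i$ by \eqref{meet}, contrary to the condition on $g_i$. So $z_{i-1}$ has the same value in both. By downward induction $v^0=w^0$, a contradiction.

Let $Z$ be independent of Strahler number at most $r$. We define partitions $\mathcal P_r=\{Z\},\dots,\mathcal P_0$ of $Z$. The parts of $\mathcal P_i$ will have Strahler number at most $i$ and pairwise incomparable roots. For $Y\in\mathcal P_i$, reach a leaf $v_Y\in Y$ by always passing to a half of largest Strahler number. If $i\ge1$, every discarded half has Strahler number less than $i$, since two halves of Strahler number $i$ give Strahler number $i+1$. Divide $Y$ into the discarded halves and $\{v_Y\}$; this defines $\mathcal P_{i-1}$.

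For a new part $Y'\subseteq Y$, the node $t_{Y'}=v\wedge v_Y$ does not depend on $v\in Y'$. It is a leaf or a $0$-node, and it extends the root of $Y$. The nodes $t_{Y'}$ for $Y'\in\mathcal P_{i-1}$ are therefore distinct. By (E) choose $f_i$ with $f_i(t_{Y'}^i)=v_{Y'}^{i-1}$ for all $Y'$, and put $x=v_Z^r$. In the instance at $v\in Y\in\mathcal P_i$ we then have $z_i=v_Y^i$. The parts of $\mathcal P_0$ are singletons, so all instances at $v\in Z$ are satisfied.
\end{proof}

\begin{thm}\label{sharp}
The one-variable theorem holds for $\A$-TP if and only if $\A$ contains all finite antichains. It holds for $(k,m,n)$-weaves if and only if $n=\omega$.
\end{thm}

\begin{proof}
The positive directions are in Corollary \ref{positive}. Every finite antichain is $\sim_0$-equivalent to a subset of some level $2^d$. So if $\A$ omits an antichain, its members have Strahler number at most some $r\ge1$. By Proposition \ref{strahler}, Remark \ref{translate}(i), and compactness, $M_r$ has $\A$-TP, with $k=2$.

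On the other hand, a large antichain spans a tree with a long branch, and many of the side branches leave it on the same side. Hence $\A$ contains all right-combs or all their mirror images. After reflecting the tree if necessary, a witness of $\A$-TP is a witness of CTP. By Proposition \ref{noctp}, $M_r$ has no such witness in a single free variable.

If $n<\omega$, then $M_n$ has a $(2,\omega,n)$-weave by Proposition \ref{strahler} and Remark \ref{translate}(ii). A weave in a single free variable would give CTP by Remark \ref{translate}(iii).
\end{proof}

\begin{thm}\label{nobound}
For each $n\ge2$ there is an $\omega$-categorical theory in which CTP is witnessed with $n$ free variables, but not with fewer.
\end{thm}

\begin{proof}
Take $U\ltimes_DN$, where $U$ has the function $\beta$, $N$ is an infinite set $S$ with a constant $*$, and
\[
D=\{(w_1,\dots,w_n,t)\in X^n\times P:\text{the $w_l$ are distinct and }t\le\beta(w_l)\text{ for all }l\}.
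\]
Embed $2^{<\omega}$ in $P$ by $\eta\mapsto t_\eta$, and choose distinct $c_\eta\in S\setminus\{*\}$. Consider the instances
\[
t_\eta\not\le\beta(x_1)\quad\text{and}\quad h\big(x_1,\dots,x_n,\beta(x_1)\wedge t_\eta\big)=c_\eta.
\]
If $\eta\lhd\nu$, the first condition and \eqref{meet} give $\beta(x_1)\wedge t_\eta=\beta(x_1)\wedge t_\nu$, so the pair is inconsistent. For a right-comb $\eta_0,\dots,\eta_m$, choose $p<t_{\eta_m}$ strictly above $t_\sigma$ for all $\sigma\lhd\eta_m$. The nodes $p\wedge t_{\eta_l}$ are distinct, so (E) gives a realization with all $\beta(x_l)=p$.

Suppose a formula with fewer than $n$ free variables has CTP. Take an array from Lemma \ref{array} and an adapted realization $(b,c)$. We show that every $u=(w_1,\dots,w_n,\tau)$ with $u_{0,0}\in D$ is regular. Each $w_l$ is an entry of $b$ or a coordinate. If some $w_l$ is injective on rows, we are done, so assume that all are constant.

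As $b$ has fewer than $n$ entries, some $w_l$ is a constant coordinate $e$. The term $\tau$ is constant, a coordinate, or of the form $b'\wedge a'$ as in Lemma \ref{old}. In the last case $\tau\le\beta(e)$ gives
\[
\tau=\min\{b'\wedge\beta(e),\ a'\wedge\beta(e)\},
\]
and by Lemma \ref{nip} the same term is the minimum throughout the array. The first term is constant and the second is a coordinate. So $\tau$, and hence $u$, is regular. Since $N$ is NIP, Lemmas \ref{transfer} and \ref{nip} show that row $0$ is consistent, a contradiction.
\end{proof}

\begin{cor}
${\rm NTP}_1\cup{\rm NTP}_2={\rm NBTP}\subsetneq{\rm NCTP}\subsetneq{\rm NATP}$.
\end{cor}

\begin{proof}
The equality is Theorem \ref{btp}, and the inclusions are known \cite{KR,Han1}. The structure $M_1$ is NATP and has CTP.

For the remaining separation take $U\ltimes_{X^2}N$, with $N$ an infinite set and no $\beta$. The formula $y\le x$ has TP$_1$ and $h(x,y)=y'$ has TP$_2$, so the theory has BTP. For an array as in Lemma \ref{array}, every $u\in X^2$ is a pair of regular coordinates or entries of $b$, hence regular. By Lemmas \ref{transfer} and \ref{nip}, the theory is NCTP.
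\end{proof}

\begin{rmk}
CTP implies failure of the New Kim's Lemma of \cite{KR}, by \cite{Han1}. Hence NATP does not imply that lemma. The lemma does not imply NBTP either: by \cite{KR} it holds for generic parametrized dense linear orders, which have TP$_1$ and TP$_2$.
\end{rmk}

\subsection{A valued field with NATP and CTP}

We use the Denef--Pas language, with valuation $v$ and angular component $\ac$.

\begin{fact}[{\cite[Subsection 4.3]{AKL}}]
A henselian valued field of characteristic $(0,0)$ is NATP if and only if its residue field is NATP. In particular, if $F$ is an $\omega$-free PAC field of characteristic $0$, then $F$ is NSOP$_1$ and the Hahn field $F((t^\Gamma))$ is NATP.
\end{fact}

The use of square classes below follows the familiar proof of the independence property for PAC fields \cite{Dur}.

\begin{thm}\label{field}
Let $F$ be a PAC field of characteristic $0$ with $F^\times/(F^\times)^2$ infinite, for instance an $\omega$-free one, and let $\Gamma\ne0$. Then $F((t^\Gamma))$ has CTP. So the transfer from the residue field holds for neither NCTP nor NBTP.
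\end{thm}

\begin{proof}
Fix $g>0$ in $\Gamma$ and put $\pi=t^g$. For $\eta\in2^{<\omega}$, let
\[
a_\eta=\sum_{i<|\eta|}\eta(i)(i+1)\pi^{2i},\qquad\gamma_\eta=2|\eta|g,
\]
and choose $c_\eta\in F^\times$ in distinct square classes. With $z$ in the residue field, consider
\[
v(x-a_\eta)<\gamma_\eta\quad\text{and}\quad\exists w\neq0\ \big(z+\ac(x-a_\eta)=c_\eta w^2\big).
\]
If $\eta\lhd\nu$, then $v(a_\nu-a_\eta)\ge\gamma_\eta$. A common realization would satisfy $\ac(x-a_\eta)=\ac(x-a_\nu)$, so $c_\eta/c_\nu$ would be a square. Thus comparable pairs are inconsistent.

For a right-comb $\eta_0,\dots,\eta_m$, put $x=a_{\eta_m}-\pi^{2|\eta_m|-1}$. Then $v(x-a_{\eta_l})<\gamma_{\eta_l}$ for all $l$. The elements $u_l=\ac(x-a_{\eta_l})$ are distinct, since $u_m=-1$ and $u_l=|\eta_l\wedge\eta_m|+1$ for $l<m$. The polynomials $z+u_l$ are independent modulo squares in $F^{alg}(z)$. By Kummer theory, the curve given by $z+u_l=c_{\eta_l}w_l^2$ for $l\le m$ is absolutely irreducible. Its $F$-points are Zariski dense because $F$ is PAC, so one of them has all $w_l\ne0$. Hence the comb is consistent.
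\end{proof}

\subsection{Hypergraphs with PM$^{(k)}$}

\begin{thm}\label{pm}
For all $k\ge3$ and $n\ge2$ there is an $\omega$-categorical theory in which a formula in $n$ free variables has PM$^{(k)}$, but no formula in fewer free variables has PM$^{(l)}$ for any $l\ge3$.
\end{thm}

\begin{proof}
Consider finite structures with sorts $V,Y,X$, a function $\beta:X\to Y$, a $k$-uniform hypergraph $H$ on $V$, a relation $E\subseteq Y\times V^2$ giving a graph $E_y$ on $V$ for each $y$, and a relation $R\subseteq X^n\times V$. We require:
\begin{enumerate}
\item no edge of $H$ is a clique of any $E_y$;
\item if $R(w,v)$, then the entries of $w$ are distinct and have the same image under $\beta$, which we denote by $\beta(w)$;
\item if $R(w,v)$, $R(w,v')$, and $v\ne v'$, then $E_{\beta(w)}(v,v')$.
\end{enumerate}
To amalgamate $B$ and $C$ over $A$, take their free union and add the instances of $E$ required by (3). These join $B\setminus A$ to $C\setminus A$, whereas each edge of $H$ lies in $B$ or in $C$, so (1) is preserved. The Fra\"iss\'e limit is $\omega$-categorical and eliminates quantifiers.

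The formula $R(x;v)$ has PM$^{(k)}$. Indeed, every finite $k$-uniform hypergraph embeds in $(V,H)$, and edges are inconsistent by (1) and (3). For an independent set $I$, we can add a point $y$ such that $E_y$ is the clique on $I$, and a tuple $w$ over $y$ related to all of $I$.

Adding $l-3$ fixed vertices to every edge shows that PM$^{(l)}$ implies PM$^{(3)}$ with the same free variables. So suppose $\varphi(x;y)$ has PM$^{(3)}$ and $|x|<n$. By Fact \ref{modeling}, take an indiscernible witness $(a_v)$ indexed by the generic ordered $3$-uniform hypergraph, whose members enumerate substructures. All increasing pairs have the same type. So any two of these substructures intersect in the substructure $A$ of constant coordinates. Since $\beta$ is unary, unions of substructures are substructures.

By Ramsey's theorem there are $b$ and a $b$-indiscernible sequence $(c_i)_{i<\omega}$, having the type over $A$ of an increasing independent sequence, such that $\varphi(b;c_i)$ holds for all $i$. Let $B$ be generated by $A$ and $b$. By indiscernibility, $B$ meets each $c_i$ exactly in $A$.

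Take an edge $v_1<v_2<v_3$, let $A_i$ be enumerated by $a_{v_i}$, and put $W=A_1\cup A_2\cup A_3$. Regard $B\setminus A$ as disjoint from $W$. For $i<j$, copy the structure on $B\cup c_0\cup c_1$ to a structure $S_{ij}$ on $B\cup A_i\cup A_j$. These structures agree with each other and with $W$ on their overlaps. Define $Z$ on $B\cup W$ by taking
\begin{itemize}
\item the structure on $W$ and on each $B\cup A_i$, and
\item those instances $E_y(v,v')$ which hold in some $S_{ij}$ and have $y\in W$,
\end{itemize}
and no other relations. Then $W$ and each $B\cup A_i$ are substructures of $Z$. Moreover, every relation of $Z$ on $B\cup A_i\cup A_j$ holds in $S_{ij}$.

We check that $Z$ satisfies the axioms. Axiom (2) is clear. For (1), suppose an edge $e$ is a clique of $E_y$. If $e\subseteq B\cup A_i$, then $e\cup\{y\}$ lies in some $S_{ij}$, which is impossible. Otherwise $e\subseteq W$ and $e$ meets two of the sets $A_i\setminus A$. Then $y\in W$ by construction, which contradicts (1) in $W$.

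For (3), suppose $R(w,v)$ and $R(w,v')$ with $v\ne v'$. If $w,v,v'$ lie in $W$, there is nothing to prove. Otherwise one of the two relations lies in some $B\cup A_i$. So $w,v,v'$ lie in some $S_{ij}$, where $E_{\beta(w)}(v,v')$ holds. The set $B\setminus A$ has fewer than $n$ elements of sort $X$, so an entry of $w$ lies in $W$. Hence $\beta(w)\in W$, and the required instance was included in $Z$.

Thus $Z$ embeds in the monster model over $W$. By quantifier elimination, the image of $b$ satisfies $\varphi(x;a_{v_i})$ for $i=1,2,3$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}. One class in the diagram remains. A formula has GP if there are parameters indexed by $\omega^2$ such that chains in the product order are consistent and antichains are $k$-inconsistent, for some $k$ \cite{Han2}. We have not been able to find a splitting structure for it, nor a counterexample.

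\begin{question}
Is GP always witnessed by a formula in a single free variable?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} J. Ahn and J. Kim, \emph{SOP$_1$, SOP$_2$, and antichain tree property}, arXiv:2003.10030.

\bibitem{AKL} J. Ahn, J. Kim, and J. Lee, \emph{On the antichain tree property}, arXiv:2106.03779.

\bibitem{Bai} M. Bailetti, \emph{A walk on the wild side: notions of maximality in first-order theories}, preprint, 2024.

\bibitem{Che} A. Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014).

\bibitem{CR} A. Chernikov and N. Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. 16 (2016).

\bibitem{Deu} W. Deuber, \emph{A generalization of Ramsey's theorem for regular trees}, J. Combin. Theory Ser. B 18 (1975).

\bibitem{Dur} J.-L. Duret, \emph{Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, in Lecture Notes in Math. 834, Springer, 1980.

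\bibitem{Han1} J. E. Hanson, \emph{Bi-invariant types, reliably invariant types, and the comb tree property}, arXiv:2306.08239.

\bibitem{Han2} J. E. Hanson, \emph{A combinatorial characterization of Kim's lemma for pairs of bi-invariant types}, arXiv:2507.21366.

\bibitem{KKS} B. Kim, H.-J. Kim, and L. Scow, \emph{Tree indiscernibilities, revisited}, Arch. Math. Logic 53 (2014).

\bibitem{Kim} J. Kim, \emph{$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems}, arXiv:2609.36394.

\bibitem{KR} A. Kruckman and N. Ramsey, \emph{A New Kim's Lemma}, Model Theory 3 (2024).

\bibitem{Mut} S. Mutchnik, \emph{On NSOP$_2$ theories}, arXiv:2206.08512.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A 22 (1977).

\bibitem{Ram} N. Ramsey, \emph{A note on NSOP$_1$ in one variable}, J. Symb. Log. 84 (2019).

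\bibitem{Sco} L. Scow, \emph{Indiscernibles, EM-types, and Ramsey classes of trees}, Notre Dame J. Form. Log. 56 (2015).

\bibitem{Sim} P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{TT} K. Takeuchi and A. Tsuboi, \emph{On the existence of indiscernible trees}, Ann. Pure Appl. Logic 163 (2012).

\end{thebibliography}

\end{document}
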